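\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diva}{\operatorname{div}}
\newcommand{\F}[1]{\dot F^{-\alpha,#1}_{q}}

\begin{document}

\title{A short proof of the Deng--Yao dichotomy for the 3D generalized Navier--Stokes equations in Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng and Yao proved that the 3D Navier--Stokes equations with dissipation $(-\Delta)^\alpha$, $1<\alpha<\frac54$, are well-posed in the critical space $\F{r}(\R^3)$, $q=\frac3{\alpha-1}$, when $r=2$, and exhibit norm inflation when $r>2$. We give a short proof of both statements. Norm inflation follows from one contraction, which shows that the solution is close to a modulated shear flow, and from the constant term of the square of a trigonometric polynomial. There is no decomposition of the second Picard iterate and no subdivision of time. Well-posedness follows from one bound for dyadic kernels, without a semigroup characterization of the data space. The same proof covers $1<\alpha<\frac52$ and gives well-posedness for all $1\le r\le2$.
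\end{abstract}

{\small\noindent{\bf Keywords:} Fractional dissipation; critical spaces; mild solutions; norm inflation.}

\section{Introduction}

The subject of this note is the Cauchy problem for the generalized Navier--Stokes equations (gNS) on $\R^3$,
\begin{equation}\label{gNS}
\left\{\begin{aligned}
&\partial_tu+(-\Delta)^\alpha u+u\cdot\nabla u+\nabla p=0,\\
&\nabla\cdot u=0,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
with velocity $u$, pressure $p$ and $\alpha>1$. A space of data is called critical if its norm is unchanged by $u_0\mapsto\lambda^{2\alpha-1}u_0(\lambda\,\cdot)$.

For $\alpha=1$, the fixed point method of Fujita--Kato \cite{FK} was carried as far as $BMO^{-1}=\dot F^{-1,2}_\infty$ by Koch--Tataru \cite{KT}. In the larger space $\dot B^{-1,\infty}_\infty$, Bourgain--Pavlovi\'c \cite{BP} found \emph{norm inflation}: small data whose solutions become large in a short time. Yoneda \cite{Yo} extended this to $\dot B^{-1,r}_\infty$, $r>2$. Table 1.1 lists the results for $\alpha>1$ that are closest to this note.

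\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Cheskidov--Dai \cite{CD} & periodic & inflation in $\dot B^{-\alpha,r}_\infty$, $r>2$\\
\hline
Deng--Yao \cite{DY} & $\R^3$, $\alpha<\frac54$ & well-posedness in $\dot F^{-\alpha,2}_{3/(\alpha-1)}$,\\
 & & inflation in $\dot F^{-\alpha,r}_{3/(\alpha-1)}$, $r>2$\\
\hline
Chen--Liu--Yin \cite{CLY} & periodic & inflation and non-uniqueness in $B^{s,1}_\infty$, $s<-\alpha$\\
\hline
\end{tabular}

\smallskip
Table 1.1
\end{center}

Our aim is a simpler proof of the dichotomy of Deng and Yao. The periodic results do not contain it, since periodic data do not belong to the spaces in question.

Both \cite{CD} and \cite{DY} write the solution as the sum of the free evolution, the second Picard iterate and a remainder. They split the second iterate into three types of frequency interaction, estimate each type, and then control the remainder through its own equation. In \cite{DY} this last step takes place in a scale invariant norm in which the free evolution is large, and so it requires an induction over many time intervals.

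Our main \emph{idea} is to measure the solution in $L^2(0,T;E)$, where $E$ is the algebra of functions with Fourier transform in $L^1\cap L^2$. This norm has three useful properties.
\begin{itemize}
\item The free evolution of the lacunary data stays bounded in it as the number of frequencies grows.
\item The norm of the bilinear operator tends to zero with $T$, because $t^{-1/(2\alpha)}\in L^2(0,1)$. Hence the solution differs from the free evolution by $o(1)$.
\item An error $o(1)$ in this norm changes $\int_0^Tu\otimes u\,dt$ by $o(1)$, and this integral determines the low frequencies of $u(T)$ up to $o(1)$.
\end{itemize}
Thus the first approximation is already accurate enough to compute a fixed dyadic block of $u(T)$, and one block suffices for a lower bound. This is where most of the simplification lies.

For well-posedness we keep two ideas of \cite{DY}: the space $L^q_xL^2_T$ and the use of the Hardy--Littlewood--Sobolev inequality. We apply them to the sum of the absolute values of the dyadic blocks. This removes the need for the $g$-function characterization, the identity $\dot F^{0,2}_q=L^q$, the boundedness of the Leray projection and the pointwise bounds for the full fractional kernels.

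Several other ingredients are borrowed. Lacunary data that feed one low frequency are due to \cite{BP}; the amplitudes $\lambda^\alpha$ appear in \cite{CD,DY}, and the band-limited envelope in \cite{DY}. Cheskidov and Dai, following \cite{Yo}, already avoid subdividing time by using the factor $t^{-1/(2\alpha)}$ in $L^\infty$. The Wiener algebra was used for norm inflation by Oh \cite{Oh}. For the cubic heat equation, Chevyrev--Oh--Wang \cite{COW} obtain inflation of a single low block by a power series expansion, and they remark that a contraction in $L^3_TL^\infty_x$ gives local well-posedness. The generation of a velocity field by the time-integrated stress of modulated shear flows is central to \cite{CP,Pa,CLY}. No result of these papers is used in the proofs.

To state the theorems, fix a smooth radial function $0\le\varphi\le1$, supported in $\{\frac34\le|\xi|\le\frac83\}$, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ be the Fourier multiplier with symbol $\varphi(2^{-j}\xi)$. Throughout,
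\[
1<\alpha<\tfrac52,\qquad q=\frac3{\alpha-1}\in(2,\infty).
\]

\begin{definition}
For $1\le r\le\infty$, the space $\F{r}$ consists of the tempered distributions on $\R^3$, modulo polynomials, for which
\[
\|f\|_{\F{r}}=\Big\|\,\big\|\{2^{-\alpha j}\Delta_jf\}_{j\in\Z}\big\|_{\ell^r}\Big\|_{L^q}<\infty .
\]
\end{definition}

This norm decreases as $r$ increases, and it dominates $2^{-\alpha j}\|\Delta_jf\|_{L^q}$ for every $j$. In particular $\sum_j\Delta_jf$ converges in $\mathcal S'$, and we take this sum as the representative of $f$. As in \cite{DY}, a solution of \eqref{gNS} means a solution of the integral equation \eqref{mild} below.

\begin{theorem}[Well-posedness]\label{WP}
Let $1\le r\le2$ and let $u_0\in\F{r}$ be divergence free. For some $T=T(u_0)>0$, problem \eqref{gNS} has a solution
\[
u\in C([0,T];\F{r})\cap L^q_xL^2_T .
\]
It is the only solution in $L^q_xL^2_T$, and it is a locally Lipschitz function of $u_0$. If $\|u_0\|_{\F{2}}$ is small enough, the same holds on the time interval $[0,\infty)$.
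\end{theorem}

\begin{theorem}[Ill-posedness]\label{IP}
Let $2<r\le\infty$ and $\delta>0$. There are a real, divergence free Schwartz field $u_0$ and a time $0<T<\delta$ such that \eqref{gNS} has a solution $u\in C([0,T];\F{2})\cap L^q_xL^2_T$ with
\[
\|u_0\|_{\F{r}}<\delta,\qquad \|u(T)\|_{\F{r}}>\frac1\delta .
\]
\end{theorem}

\begin{remark}
(i) Theorems 1.2 and 1.3 of \cite{DY} are the case $1<\alpha<\frac54$ of these statements, with $r=2$ in the first.

(ii) The endpoint $\alpha=1$ is not part of those theorems; \cite{DY} refers to \cite{KT} and to a separate paper for it. Our argument needs $\alpha>1$.
\end{remark}

Section 2 contains the linear and bilinear estimates and the proof of Theorem \ref{WP}. In Section 3 we construct the data, approximate the solution and prove Theorem \ref{IP}.

\smallskip
\noindent\textit{Notations}: The Fourier transform is normalized by $f(x)=\int e^{ix\cdot\xi}\widehat f(\xi)\,d\xi$, and the spectrum of $f$ is the support of $\widehat f$. Vectors and matrices carry their Euclidean norms. We write $A\lesssim B$ for $A\le CB$. The positive constants $C$ and $c$ may depend on $\alpha$, $r$ and fixed auxiliary functions. For $0<T\le\infty$, the space $X_T=L^q_xL^2_T$ has the norm $\big\|\,\|u(x,\cdot)\|_{L^2(0,T)}\big\|_{L^q(\R^3)}$. When $T=\infty$, the interval $[0,T]$ is read as $[0,\infty)$.

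\section{Analysis of well-posedness}

Let $S_t=e^{-t(-\Delta)^\alpha}$, and let $\PP$ be the Leray projection, with symbol $I-\xi\otimes\xi/|\xi|^2$. The integral form of \eqref{gNS} is
\begin{equation}\label{mild}
u=S_tu_0-B(u,u),\qquad B(u,v)(t)=\int_0^tS_{t-\tau}\PP\diva(u\otimes v)(\tau)\,d\tau .
\end{equation}

\subsection{Preliminaries}

Put $\omega_j(x)=2^{3j}(1+2^j|x|)^{-4}$. We quote two classical inequalities, which hold for $1<p<\infty$. The first is the Hardy--Littlewood maximal theorem, in the form \cite[Ch.~I, \S1 and Ch.~III, \S2]{St}
\begin{equation}\label{max}
\big\|\sup_j\,\omega_j*|\psi|\,\big\|_{L^p}\lesssim\|\psi\|_{L^p}.
\end{equation}
The second is the Hardy--Littlewood--Sobolev inequality \cite[Ch.~V, \S1]{St}: convolution with $|x|^{\beta-3}$ maps $L^p(\R^3)$ boundedly to $L^s(\R^3)$ if $\beta>0$ and $\frac1s=\frac1p-\frac\beta3>0$. For $\beta=\alpha-1$ and $p=q/2$ it reads
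\begin{equation}\label{HLS}
\big\|\,|x|^{\alpha-4}*H\big\|_{L^q}\lesssim\|H\|_{L^{q/2}} .
\end{equation}

\begin{lemma}\label{kernel}
Let $\chi\in C_c^\infty(\R^3\setminus\{0\})$, and let $m$ be smooth away from $0$ and homogeneous of degree $d$. The convolution kernel $K_j(x,t)$ of the multiplier $\chi(2^{-j}\xi)m(\xi)e^{-t|\xi|^{2\alpha}}$ is continuous in $t\ge0$, and
\[
|K_j(x,t)|\lesssim2^{dj}e^{-ct2^{2\alpha j}}\omega_j(x).
\]
\end{lemma}

\begin{proof}
Continuity follows from the compact support of the symbol. Since $K_j(x,t)=2^{(3+d)j}K_0(2^jx,2^{2\alpha j}t)$, we may take $j=0$. The function $(1+|x|^2)^2K_0$ is the kernel of $(1-\Delta_\xi)^2\big(\chi m\,e^{-t|\xi|^{2\alpha}}\big)$. This symbol is supported in a fixed annulus, where it is bounded by $C(1+t)^4e^{-2ct}\lesssim e^{-ct}$.
\end{proof}

The next inequality is the source of the exponent $2$ in both theorems.

\begin{lemma}\label{schur}
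For $c>0$ and $b_j\ge0$,
\[
\int_0^\infty\Big(\sum_{j\in\Z}b_j\,2^{\alpha j}e^{-ct2^{2\alpha j}}\Big)^2dt\le\frac3c\sum_{j\in\Z}b_j^2 .
\]
\end{lemma}

\begin{proof}
Expanding the square, we find that the integral equals
\[
\frac1c\sum_{j,k}\frac{2^{\alpha(j+k)}}{2^{2\alpha j}+2^{2\alpha k}}\,b_jb_k
\le\frac1c\sum_{j,k}2^{-|j-k|}\,\frac{b_j^2+b_k^2}2=\frac3c\sum_jb_j^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{linear}
Let $1\le r\le2$ and $f\in\F{r}$. Then $S_tf\in C([0,\infty);\F{r})$ and
\[
\|S_tf\|_{X_\infty}+\sup_{t\ge0}\|S_tf\|_{\F{r}}\lesssim\|f\|_{\F{r}} .
\]
\end{lemma}

\begin{proof}
Let $f_j=2^{-\alpha j}|\Delta_jf|$, $g_j=\omega_j*f_j$ and $G=(\sum_jg_j^r)^{1/r}$. We bound $G$ by a standard duality argument (cf.\ \cite{FS}). H\"older's inequality gives $g_j^r\lesssim\omega_j*f_j^r$. Since $1<q/r<\infty$, for every $\psi\ge0$ of norm one in $L^{(q/r)'}$ we obtain from \eqref{max}
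\[
\int G^r\psi\lesssim\sum_j\int f_j^r\,(\omega_j*\psi)\le\int\Big(\sum_jf_j^r\Big)\sup_k\,(\omega_k*\psi)\lesssim\|f\|_{\F{r}}^r .
\]
Thus $\|G\|_{L^q}\lesssim\|f\|_{\F{r}}$.

Apply Lemma \ref{kernel} with $m=1$ and with $\chi=1$ on the support of $\varphi$. It shows that $\Delta_jS_tf(x)=(K_j(\cdot,t)*\Delta_jf)(x)$ is continuous in $t$, and that
\[
|\Delta_jS_tf(x)|\lesssim2^{\alpha j}e^{-ct2^{2\alpha j}}g_j(x).
\]
Dropping the exponential gives the bound in $\F{r}$. Continuity follows by dominated convergence in $L^q(\ell^r)$. Summing in $j$ and using Lemma \ref{schur} gives
\[
\|S_tf(x)\|_{L^2(0,\infty)}\lesssim\Big(\sum_jg_j(x)^2\Big)^{1/2}\le G(x),
\]
which proves the bound in $X_\infty$.
\end{proof}

\begin{lemma}\label{bilinear}
There is a constant $\kappa$ such that, for all $0<T\le\infty$ and $u,v\in X_T$, we have $B(u,v)\in C([0,T];\F{1})$ and
\[
\|B(u,v)\|_{X_T}+\sup_t\|B(u,v)(t)\|_{\F{1}}\le\kappa\|u\|_{X_T}\|v\|_{X_T}.
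\]
\end{lemma}

\begin{proof}
Let $H(y)=\int_0^T|u||v|(y,\tau)\,d\tau$, so that $\|H\|_{L^{q/2}}\le\|u\|_{X_T}\|v\|_{X_T}$. The dyadic blocks of $B(u,v)$ are
\[
B_j(x,t)=\int_{\R^3}\int_0^tK_j(x-y,t-\tau)\,(u\otimes v)(y,\tau)\,d\tau\,dy,
\]
where $K_j$ is the kernel of $\Delta_jS_t\PP\diva$. Lemma \ref{kernel} applies with $d=1$. Hence the integral converges absolutely, and it is continuous in $t$ by dominated convergence. The function $e^{-ct2^{2\alpha j}}$ is at most $1$ and has norm $C2^{-\alpha j}$ in $L^2(0,\infty)$. So Minkowski's inequality gives
\[
\|B_j(x,\cdot)\|_{L^2(0,T)}+2^{-\alpha j}\sup_t|B_j(x,t)|\lesssim2^{(1-\alpha)j}(\omega_j*H)(x).
\]
Moreover,
\[
\sum_j2^{(1-\alpha)j}\omega_j(x)\le\sum_{2^j|x|\le1}2^{(4-\alpha)j}+|x|^{-4}\sum_{2^j|x|>1}2^{-\alpha j}\lesssim|x|^{\alpha-4}.
\]
By \eqref{HLS},
\[
\Big\|\sum_j\Big(\|B_j\|_{L^2(0,T)}+2^{-\alpha j}\sup_t|B_j|\Big)\Big\|_{L^q_x}\lesssim\|H\|_{L^{q/2}} .
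\]
Therefore $B(u,v)=\sum_jB_j$ converges in $X_T$, and in $\F{1}$ for each $t$, and it satisfies both bounds. Continuity follows by dominated convergence in $L^q(\ell^1)$.
\end{proof}

\subsection{The proof of Theorem \ref{WP}}

We use the usual fixed point lemma, here and again in Section 3.

\begin{lemma}\label{picard}
Let $B$ be a bilinear map on a Banach space with $\|B(u,v)\|\le\kappa\|u\|\|v\|$. If $8\kappa\|z\|\le1$, then $u=z-B(u,u)$ has a solution with
\[
\|u\|\le2\|z\|,\qquad\|u-z\|\le4\kappa\|z\|^2 .
\]
The solutions $u,u'$ obtained from two such elements $z,z'$ satisfy $\|u-u'\|\le2\|z-z'\|$.
\end{lemma}

\begin{proof}
On the ball of radius $1/(4\kappa)$, the map $u\mapsto B(u,u)$ is Lipschitz with constant $\frac12$ and vanishes at $0$. Hence $u\mapsto z-B(u,u)$ is a contraction of the closed ball of radius $2\|z\|$ into itself. Its fixed point satisfies $\|u-z\|\le\kappa\|u\|^2$, and $\|u-u'\|\le\|z-z'\|+\frac12\|u-u'\|$.
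\end{proof}

\noindent\textbf{Existence and dependence on the data.}
By Lemma \ref{linear} and dominated convergence, $\|S_tu_0\|_{X_T}\to0$ as $T\to0$. Choose $T$ with $8\kappa\|S_tu_0\|_{X_T}<1$; if $\|u_0\|_{\F{2}}$ is small, we may take $T=\infty$. Lemmas \ref{bilinear} and \ref{picard} give a solution $u\in X_T$ of \eqref{mild}. By Lemmas \ref{linear} and \ref{bilinear}, the right side of \eqref{mild} belongs to $C([0,T];\F{r})$.

The same $T$ serves for all data $v_0$ near $u_0$, and the corresponding solutions satisfy $\|u-v\|_{X_T}\lesssim\|u_0-v_0\|_{\F{r}}$. The identity
\begin{equation}\label{diff}
u-v=S_t(u_0-v_0)-B(u-v,u)-B(v,u-v)
\end{equation}
then gives the same bound for $\sup_t\|u(t)-v(t)\|_{\F{r}}$.

\medskip
\noindent\textbf{Uniqueness.}
Let $u,v\in X_T$ be solutions with the same data. Let $t_0\le T$ be maximal such that $u=v$ a.e.\ on $\R^3\times(0,t_0)$. Suppose $t_0<T$, and let $I=(t_0,t_1)$ with $t_0<t_1<T$. Up to time $t_1$, the difference $u-v$ vanishes outside $I$. Hence \eqref{diff} and Lemma \ref{bilinear} give
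\[
\|u-v\|_{X_{t_1}}\le\kappa\big(\|\mathbf 1_Iu\|_{X_T}+\|\mathbf 1_Iv\|_{X_T}\big)\|u-v\|_{X_{t_1}} .
\]
The sum in parentheses tends to $0$ as $t_1\downarrow t_0$, by dominated convergence. So $u=v$ up to some time $t_1>t_0$, a contradiction. \qed

\section{Analysis of ill-posedness}

Let $E$ and $Y_T$ be the Banach spaces defined by
\[
\|f\|_E=\|\widehat f\,\|_{L^1}+\|\widehat f\,\|_{L^2},\qquad Y_T=L^2(0,T;E).
\]
Young's inequality gives $\|f\otimes g\|_E\le\|f\|_E\|g\|_E$. On $E$, a Fourier multiplier has norm at most the supremum of its symbol, and multiplication by $\cos\lambda x_1$ or $\sin\lambda x_1$ has norm at most $1$. Also $E\subset L^2\cap L^\infty\subset L^q$ continuously. Since $q>2$, Minkowski's inequality yields $Y_T\subset X_T$.

\subsection{Construction of initial data}

Fix a real Schwartz function $a\not\equiv0$ with spectrum in $\{|\xi|\le1\}$. Let $N$ be a large integer. In this section constants may depend on $a$ but not on $N$, all limits are taken as $N\to\infty$, and $\lambda$ runs over the $N$ values $2^{N+1},2^{N+2},\dots,2^{2N}$. With $\nabla^\perp=(-\partial_2,\partial_1,0)$ and $e_2=(0,1,0)$, put
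\begin{equation}\label{flambda}
f_\lambda=\lambda^{\alpha-1}\nabla^\perp(a\sin\lambda x_1)=\lambda^\alpha a\cos(\lambda x_1)\,e_2+\lambda^{\alpha-1}\sin(\lambda x_1)\,\nabla^\perp a .
\end{equation}
Then $\|f_\lambda\|_E\lesssim\lambda^\alpha$, and the spectrum of $f_\lambda$ lies in $\{\lambda-1\le|\xi|\le\lambda+1\}$. The data and the time are
\[
u_0=\frac1{\sqrt N}\sum_\lambda f_\lambda,\qquad T=2^{-N}.
\]
The field $u_0$ is real, Schwartz and divergence free. We shall compare the solution with the modulated shear flow
\[
U(x,t)=a(x)\,h(x_1,t)\,e_2,\qquad h(x_1,t)=\frac1{\sqrt N}\sum_\lambda\lambda^\alpha e^{-t\lambda^{2\alpha}}\cos\lambda x_1 .
\]

\subsection{Estimates for the data and the free evolution}

\begin{lemma}\label{small}
If $r>2$, then $\|u_0\|_{\F{r}}\to0$.
\end{lemma}

\begin{proof}
The norm decreases in $r$, so we may assume $2<r\le q$. We have $\Delta_jf_\lambda=0$ unless $\lambda\in\{2^j,2^{j+1}\}$. Hence $\Delta_ju_0=0$ unless $N\le j\le2N$, and $2^{-\alpha j}\|\Delta_ju_0\|_E\lesssim N^{-1/2}$. By the triangle inequality in $L^{q/r}$,
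\[
\|u_0\|_{\F{r}}^r\le\sum_{j=N}^{2N}\big(2^{-\alpha j}\|\Delta_ju_0\|_{L^q}\big)^r\lesssim N^{1-r/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{free}
We have $\|U\|_{Y_\infty}\le\sqrt3\,\|a\|_E$ and $\|S_tu_0-U\|_{Y_\infty}\lesssim2^{-N}$.
\end{lemma}

\begin{proof}
Since $\|U(t)\|_E\le\|a\|_E\,N^{-1/2}\sum_\lambda\lambda^\alpha e^{-t\lambda^{2\alpha}}$, the first bound follows from Lemma \ref{schur}. On the spectrum of $f_\lambda$, the mean value theorem gives
\[
\big|e^{-t|\xi|^{2\alpha}}-e^{-t\lambda^{2\alpha}}\big|\lesssim t\lambda^{2\alpha-1}e^{-t(\lambda/2)^{2\alpha}}\lesssim\lambda^{-1}e^{-ct\lambda^{2\alpha}} .
\]
The last term of \eqref{flambda} has norm $O(\lambda^{\alpha-1})$ in $E$. Therefore
\[
\big\|S_tf_\lambda-e^{-t\lambda^{2\alpha}}\lambda^\alpha a\cos(\lambda x_1)\,e_2\big\|_E\lesssim\lambda^{\alpha-1}e^{-ct\lambda^{2\alpha}} .
\]
The right side has norm $C\lambda^{-1}$ in $L^2(0,\infty)$, and $\sum_\lambda\lambda^{-1}\le2^{-N}$.
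\end{proof}

\subsection{Estimates for the solution}

\begin{lemma}\label{solution}
For large $N$, equation \eqref{mild} has a solution $u\in Y_T$, and $\|u-U\|_{Y_T}\to0$.
\end{lemma}

\begin{proof}
The symbol of $S_t\PP\diva$ is bounded by $|\xi|e^{-t|\xi|^{2\alpha}}\le t^{-1/(2\alpha)}$. So, for $v,v'\in Y_T$,
\[
\|B(v,v')(t)\|_E\le\int_0^t(t-\tau)^{-\frac1{2\alpha}}\|v(\tau)\|_E\|v'(\tau)\|_E\,d\tau .
\]
By Young's inequality $L^2*L^1\subset L^2$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{Ybil}
\|B(v,v')\|_{Y_T}\le\kappa_T\|v\|_{Y_T}\|v'\|_{Y_T},\qquad\kappa_T=\Big(\int_0^Tt^{-1/\alpha}\,dt\Big)^{1/2}.
\end{equation}
Here $\kappa_T\to0$ because $\alpha>1$, while $\|S_tu_0\|_{Y_T}\lesssim1$ by Lemma \ref{free}. Thus Lemma \ref{picard} applies for large $N$ and gives a solution with $\|u-S_tu_0\|_{Y_T}\lesssim\kappa_T$. By Lemma \ref{free} again, $\|u-U\|_{Y_T}\lesssim\kappa_T+2^{-N}$.
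\end{proof}

We can now read off the low frequencies of $u(T)$.

\begin{lemma}\label{limit}
Let $w=-\frac14\PP\diva(a^2\,e_2\otimes e_2)$. For each fixed $j\in\Z$, we have $\Delta_ju(T)\to\Delta_jw$ in $E$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $j$. Let $L=\Delta_j\PP\diva$. Its symbol is bounded and compactly supported, so on $E$ we have $\|L\|\lesssim1$ and $\|S_\tau L-L\|\lesssim\tau$. For large $N$ we have $\Delta_ju_0=0$, and \eqref{mild} gives
\[
\Delta_ju(T)=-\int_0^TS_{T-t}L(u\otimes u)\,dt=-\int_0^TL(U\otimes U)\,dt+R .
\]
By Lemmas \ref{free} and \ref{solution},
\[
\|R\|_E\lesssim T\|u\|_{Y_T}^2+\|u-U\|_{Y_T}\big(\|u\|_{Y_T}+\|U\|_{Y_T}\big)\to0 .
\]

Now $U\otimes U=h^2a^2\,e_2\otimes e_2$. The function $h^2$ is a trigonometric polynomial in $x_1$ whose frequencies are multiples of $2^{N+1}$, and $a^2$ has spectrum in $\{|\xi|\le2\}$. For large $N$, therefore, only the constant term of $h^2$ contributes to $L(U\otimes U)$. This term is $\frac1{2N}\sum_\lambda\lambda^{2\alpha}e^{-2t\lambda^{2\alpha}}$. Integrating in time, we get
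\[
-\int_0^TL(U\otimes U)\,dt=\frac1N\sum_\lambda\big(1-e^{-2T\lambda^{2\alpha}}\big)\,\Delta_jw .
\]
The coefficient of $\Delta_jw$ tends to $1$, since $T\lambda^{2\alpha}\ge2^N$ for every $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{IP}}

The projection $\PP$ does not change the curl, so the third component of $\nabla\times w$ is $-\frac14\partial_1\partial_2(a^2)$. This is not zero, because $\xi_1\xi_2\,\widehat{a^2}(\xi)\not\equiv0$. As $w\in L^2$, it follows that $\Delta_jw\ne0$ for some $j$. Multiplying $a$ by a constant $Q$ multiplies $w$ by $Q^2$. We may therefore fix $a$ and $j$ so that
\[
2^{-\alpha j}\|\Delta_jw\|_{L^q}>\frac1\delta .
\]

Now let $N\to\infty$. The solution $u$ of Lemma \ref{solution} lies in $Y_T\subset X_T$. By Section 2, it is the only solution in $X_T$, and it belongs to $C([0,T];\F{2})$. For large $N$ we have $T=2^{-N}<\delta$, and $\|u_0\|_{\F{r}}<\delta$ by Lemma \ref{small}. Finally, Lemma \ref{limit} and the embedding $E\subset L^q$ give, for large $N$,
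\[
\|u(T)\|_{\F{r}}\ge2^{-\alpha j}\|\Delta_ju(T)\|_{L^q}>\frac1\delta .
\]
This proves the theorem. \qed

\begin{remark}
The solution is smooth on $\R^3\times[0,T]$ when $N$ is large. To see this, insert the weight $e^{4^{-N}|\xi|}$ into the norm of $E$, in the spirit of \cite{FT}. The weight is submultiplicative, so \eqref{Ybil} is unchanged, and it is at most $e^2$ on the spectrum of $u_0$. The contraction therefore also works in the weighted space, and by uniqueness it produces the same $u$. Hence $u\in L^2(0,T;H^m)$ for all $m$. Then \eqref{mild} gives $u\in C([0,T];H^m)$ for all $m$, and the equation gives smoothness in time.
\end{remark}

\end{document}
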